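\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eg}{\mathrm{eg}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\crs}{\mathrm{cr}}

\begin{document}

\title{The strong Hanani--Tutte theorem on the Klein bottle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call a drawing of a graph \emph{independently even} if any two edges without a common endpoint cross an even number of times. The strong Hanani--Tutte theorem turns such a drawing into an embedding on the same surface. It is known for the plane, the projective plane and the torus, and it fails on the orientable surfaces of genus at least $4$. We prove it for the Klein bottle. Hence it holds on every surface of nonnegative Euler characteristic, and the Euler genus of a graph equals its Euler $\Z_2$-genus whenever the latter is at most $2$. The proof treats the four surfaces at once and uses no list of forbidden minors. On each of them it gives a common generalization of the strong and the weak Hanani--Tutte theorems.
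\end{abstract}

\section{Introduction}
\label{section_intro}

Two edges of a graph are \emph{independent} if they have no common endpoint. A drawing is \emph{independently even} if every two independent edges cross an even number of times. We say that the \emph{strong Hanani--Tutte theorem holds on a surface $S$} if every graph with an independently even drawing on $S$ has an embedding on $S$. On such a surface, embeddability is governed by $\Z_2$-homology alone. The name comes from the planar case.

\begin{theorem}[Hanani~\cite{Ha34}, Tutte~\cite{Tu70}]
\label{theorem_plane}
The strong Hanani--Tutte theorem holds on the sphere.
\end{theorem}

Two further surfaces have been added since. Pelsmajer, Schaefer and Stasi~\cite{PSS09_pp} settled the projective plane by examining its forbidden minors, and Colin de Verdi\`ere et al.~\cite{CKPPT17} found a direct proof. Fulek, Pelsmajer and Schaefer~\cite{FPS21} settled the torus.

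\begin{theorem}[{\cite{CKPPT17,FPS21,PSS09_pp}}]
\label{theorem_known}
The strong Hanani--Tutte theorem holds on the projective plane and on the torus.
\end{theorem}

Some restriction on the surface is necessary.

\begin{theorem}[Fulek and Kyn\v{c}l~\cite{FK19_genus4}]
\label{theorem_counter}
The strong Hanani--Tutte theorem fails on every orientable surface of genus at least $4$.
\end{theorem}

The \emph{Euler genus} $\eg(G)$ and the \emph{Euler $\Z_2$-genus} $\eg_0(G)$ of a graph $G$ are the least Euler genus of a surface on which $G$ has an embedding and an independently even drawing, respectively. Schaefer and \v{S}tefankovi\v{c}~\cite{SS13} conjectured that these two parameters are equal. Fulek and Kyn\v{c}l~\cite{FK_Kuratowski} verified the equality for the Kuratowski minors. Together with a theorem of Robertson and Seymour~\cite{RS24}, their result bounds $\eg(G)$ by a function of $\eg_0(G)$. This does not give the exact statement on any particular surface. To our knowledge, its first open case has been $\eg_0(G)=2$, where one surface is missing.

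\begin{problem}
\label{problem_klein}
Does the strong Hanani--Tutte theorem hold on the Klein bottle?
\end{problem}

The torus and the Klein bottle carry different graphs. The graph $K_7$ embeds only on the former, and the disjoint union of two copies of $K_5$ only on the latter. A proof that inspects the forbidden minors is not available, since no complete list is known for the Klein bottle.

We give a positive answer to Problem~\ref{problem_klein}. The proof does not use Theorems~\ref{theorem_plane} and~\ref{theorem_known}; it proves them again.

Our main tool is a description of an independently even drawing as an embedding scheme in which the rotation at each vertex is replaced by a tournament. The intersection form of the surface is then a sum of forms attached to the vertices. In a minimal counterexample, every induced nonseparating cycle turns out to be homologically nontrivial. When the homology has dimension at most $2$, it follows that every cycle carries at least half of the total weight $\sum_v(\deg v-2)$. This leaves only a few small graphs, which we embed directly.

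The description builds on earlier ideas. Cairns and Nikolayevsky~\cite{CN00} expressed the intersection form through rotations and crossings. Ranks of such forms were used for embeddings by Mohar~\cite{Mo89}, and for independently even drawings in~\cite{FK19_rank,FK_Kuratowski,SS13}. Tournament matrices appear in the analysis of $K_{3,t}$ in~\cite{FK_Kuratowski}. Our self-dual codes are in the spirit of Bouchet's algebraic treatment of maps~\cite{Bo89}, and induced nonseparating cycles were introduced by Tutte~\cite{Tu63}.

Section~\ref{section_prelim} contains the definitions and Section~\ref{section_results} the precise statements. The tournament description is developed in Section~\ref{section_systems}, and the proof is completed in Section~\ref{section_proof}.

\section{Preliminaries}
\label{section_prelim}

\subsection{Graphs on surfaces}

We follow the terminology of Mohar and Thomassen~\cite{MT01}. Surfaces are connected, compact and without boundary unless stated otherwise. The \emph{Euler genus} of $S$ is $\eg(S)=2-\chi(S)$. The surfaces with $\eg(S)\le 2$ are the sphere, the projective plane, the torus and the Klein bottle.

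The graphs in Sections~\ref{section_intro} and~\ref{section_results} are simple. In the proofs we allow loops and parallel edges, and a loop or a pair of parallel edges counts as a cycle. Every edge consists of two \emph{half-edges}. We identify sets with their indicator vectors over $\Z_2$. The cycle space of $G$ is denoted by $Z(G)$. For $z\in Z(G)$ and a vertex $v$, let $z_v$ be the set of half-edges of $z$ at $v$. For an edge or half-edge $e$, let $z_e\in\Z_2$ be the corresponding coordinate. The \emph{cycle rank} of $G$ is $\dim Z(G)$.

In a \emph{drawing}, edges are simple curves that avoid all vertices other than their endpoints. Any two edges meet, apart from common endpoints, in finitely many proper crossings. We write $\crs(e,f)$ for the number of these crossings. A vertex is \emph{even} if every two edges incident to it cross an even number of times.

Fix a local orientation of the surface at each vertex of a drawing. It determines the \emph{rotation} of the vertex, which is the cyclic order of its half-edges. An edge is \emph{untwisted} if the local orientations at its endpoints agree when transported along the edge, and \emph{twisted} otherwise. The rotations together with the set of twisted edges form an \emph{embedding scheme}. Every embedding scheme defines a \emph{ribbon surface}, a surface with boundary made of a disc for each vertex and a band for each edge.

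The \emph{intersection form} $\Omega_S$ on $H_1(S;\Z_2)$ counts crossings of closed curves modulo $2$. It is symmetric and nondegenerate, and its rank is $\eg(S)$. It is alternating if and only if $S$ is orientable. We say that a bilinear form $\Omega$ on $Z(G)$ is \emph{induced from $S$} if there is a linear map $\eta\colon Z(G)\to H_1(S;\Z_2)$ such that
\[
\Omega(z,z')=\Omega_S(\eta(z),\eta(z'))\quad\text{for all } z,z'\in Z(G).
\]

\begin{lemma}
\label{lemma_ribbon}
Let $R$ be a ribbon surface of a connected graph $G$. If the intersection form of $R$ on $H_1(R;\Z_2)=Z(G)$ is induced from $S$, then $R$ embeds in $S$.
\end{lemma}

\begin{proof}
Let $S'$ be obtained by capping the boundary circles of $R$ with discs. The form $\Omega_{S'}$ is the form of $R$ modulo its radical. Hence $\eg(S')\le \eg(S)$, and $S'$ is orientable if $S$ is. If $\eg(S')=\eg(S)$, then $\eta$ is surjective, so the two surfaces have the same orientability and are homeomorphic. Otherwise $S$ is a connected sum of $S'$ and another surface.
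\end{proof}

\subsection{Special graphs}

We need embeddings of a few small graphs.

\begin{fact}
\label{fact_small}
The graphs $K_5$ and $K_{3,4}$ embed on the projective plane, the torus and the Klein bottle. The graph $K_{4,4}$ embeds on the torus and the Klein bottle, and so does every simple graph with at most seven vertices that has a vertex of degree at most $4$.
\end{fact}

\begin{proof}
The bipartite cases follow from Ringel's formulas. Moreover, $K_7$ embeds on the torus and $K_6$ triangulates the projective plane; see~\cite[Section 4.4]{MT01} for these facts. Take two adjacent faces $abc$ and $abd$ of this triangulation. A seventh vertex placed in $abc$ can be joined to $a,b,c,d$ with a single crossing, which a second crosscap removes.
\end{proof}

We also use a classical theorem of Dirac and Lov\'asz.

\begin{theorem}[{\cite{Di63,Lo65}}]
\label{theorem_lovasz}
A simple graph of minimum degree at least $3$ with no two vertex-disjoint cycles is one of the following: $K_5$; $K_5$ minus an edge; a wheel; or $K_{3,t}$ with $t\ge 3$, possibly with edges added between the three vertices of the first part.
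\end{theorem}

\section{Our results}
\label{section_results}

Our main result answers Problem~\ref{problem_klein}.

\begin{theorem}
\label{theorem_klein}
Every graph with an independently even drawing on the Klein bottle has an embedding on the Klein bottle.
\end{theorem}

It is a special case of the following statement.

\begin{theorem}
\label{theorem_unified}
Let $S$ be a surface with $\eg(S)\le 2$. Let $\mathcal{D}$ be an independently even drawing of a graph $G$ on $S$, with a local orientation fixed at each vertex. Then $G$ has an embedding on $S$ such that, for suitable local orientations,
\begin{enumerate}
\item[{\rm 1)}] every even vertex of $\mathcal{D}$ has the same rotation as in $\mathcal{D}$, and
\item[{\rm 2)}] an edge joining two even vertices of $\mathcal{D}$ is twisted if and only if it is twisted in $\mathcal{D}$.
\end{enumerate}
\end{theorem}

When all vertices are even, this is the weak Hanani--Tutte theorem~\cite{CN00,PSS09_surfaces} for $S$. On an orientable surface, Theorem~\ref{theorem_unified} allows each component of the subgraph induced by the even vertices to be mirrored. In the plane, mirroring is never needed, by a theorem of Fulek, Kyn\v{c}l and P\'alv\"olgyi~\cite{FKP17}. On the torus it cannot be avoided, as a drawing of $K_{3,4}$ in~\cite{FK19_genus4} shows.

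Since $\eg_0(G)\le\eg(G)$ for every graph, we obtain the following case of the conjecture of Schaefer and \v{S}tefankovi\v{c}.

\begin{corollary}
If $\eg_0(G)\le 2$ or $\eg(G)\le 3$, then $\eg_0(G)=\eg(G)$.
\end{corollary}

We do not settle any surface of negative Euler characteristic. The first surfaces not covered are the nonorientable surface of genus $3$ and the orientable surface of genus $2$.

\section{Tournament systems}
\label{section_systems}

In this section we reduce Theorem~\ref{theorem_unified} to a statement about bilinear forms.

\subsection{Combinatorial representation of drawings}

A \emph{local form} at a vertex $v$ is a bilinear form $T_v$ over $\Z_2$, defined on the sets of half-edges at $v$ of even size, such that
\begin{equation}
\label{eq_local}
T_v(x,y)+T_v(y,x)=|x\cap y|.
\end{equation}
For example, the adjacency matrix of a tournament on the half-edges at $v$, with an arbitrary diagonal, defines a local form. Adding a symmetric form to a local form gives a local form. A \emph{tournament system}, or simply a \emph{system}, is a choice $T=(T_v)$ of a local form at every vertex. The \emph{form of $T$} is
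\[
\Omega_T(z,z')=\sum_{v}T_v(z_v,z'_v)\qquad\text{for } z,z'\in Z(G).
\]
It is symmetric by~\eqref{eq_local}, since every edge has two half-edges. Vertex-disjoint cycles are clearly orthogonal with respect to $\Omega_T$.

A local form is \emph{transitive} if there are a linear order of the half-edges at $v$ and a set $N_v$ of \emph{marked} half-edges such that
\begin{equation}
\label{eq_transitive}
T_v(x,y)=|\{(e,f)\in x\times y;\ e<f\}|+|x\cap y\cap N_v|.
\end{equation}
Since $x$ and $y$ have even size, this form does not change when the order is shifted cyclically, or when the order is reversed and $N_v$ is complemented. At a vertex of degree at most $3$, the forms $x_ey_e$ span all symmetric forms, so every local form is transitive.

A system is \emph{transitive} if all its local forms are. Such a system defines an embedding scheme: the orders give the rotations, and an edge is untwisted if and only if exactly one of its half-edges is marked.

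\begin{lemma}
\label{lemma_drawing}
Let $\mathcal{D}$ be an independently even drawing of a simple graph on $S$, or an embedding of an arbitrary graph on $S$. Choose orders and marks that define the embedding scheme of $\mathcal{D}$. Let $T_v(x,y)$ be the sum of the right side of~\eqref{eq_transitive} and $\sum_{e\in x,\, f\in y,\, e\neq f}\crs(e,f)$. Then $T$ is a system and $\Omega_T(z,z')=\Omega_S([z],[z'])$ for all $z,z'\in Z(G)$.
\end{lemma}

\begin{proof}
The added sum is symmetric, so $T_v$ is a local form. We push $z'$ off the drawing. Move each vertex $v$ slightly into the sector between its last and its first half-edge. Let the copy of a half-edge $f$ start there, turn around $v$ in the positive direction, and continue on the positive side of $f$. Near $v$ it crosses exactly the half-edges $e\le f$. The two halves of the copy of an edge $f$ lie on opposite sides of $f$ exactly when $f$ is untwisted; in that case we join them with one crossing of $f$. Therefore
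\[
\Omega_S([z],[z'])=\sum_v|\{(e,f)\in z_v\times z'_v;\ e\le f\}|+\sum_v|z_v\cap z'_v\cap N_v|+\sum_{e\in z,\,f\in z',\,e\ne f}\crs(e,f).
\]
The pairs with $e=f$ contribute an even number to the first sum. In the last sum, independent pairs contribute even numbers, and every other crossing pair has a unique common vertex. So the right side equals $\Omega_T(z,z')$.
\end{proof}

The same computation shows that the form of a transitive system is the intersection form of its ribbon surface.

We call a vertex of degree at least $4$ a \emph{hub}. The following theorem is the core of the paper.

\begin{theorem}
\label{theorem_systems}
Let $\eg(S)\le 2$, and let $T$ be a system on a connected graph $G$ whose form is induced from $S$. Then there is a transitive system $T'$ on $G$ whose form is induced from $S$, such that $T'_v=T_v$ for every vertex $v$ that is not a hub.
\end{theorem}

We call $T'$ a \emph{solution}. Whether a solution exists does not depend on the local forms of $T$ at the hubs.

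By Lemma~\ref{lemma_ribbon}, a solution gives an embedding of $G$ on $S$. Conversely, consider an embedding on $S$ that agrees with $T$ on the rotations of the non-hubs and on the twisting of the edges between non-hubs. Every other edge has a half-edge at a hub, whose mark we may choose. So Lemma~\ref{lemma_drawing} turns this embedding into a solution. A vertex of degree at most $3$ has only one rotation up to reversal, which gives the following.

\begin{observation}
\label{obs_free}
If every edge of $G$ is incident to a hub, then every embedding of $G$ on $S$ gives a solution.
\qed
\end{observation}

\subsection{Contracting and splitting}
\label{subsection_contract}

Deleting an edge restricts the local forms, and it restricts $\Omega_T$ to the smaller cycle space.

To contract a connected subgraph $K$, call a half-edge at a vertex of $K$ \emph{outer} if its edge is not in $K$. Choose a linear map $\sigma$ that assigns to every even set $x$ of outer half-edges a set $\sigma(x)\subseteq E(K)$ such that $x+\sigma(x)$ is even at each vertex of $K$. Give the new vertex of $G/K$ the form
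\[
T_K(x,y)=\sum_{v\in V(K)}T_v\bigl((x+\sigma(x))_v,(y+\sigma(y))_v\bigr).
\]
It satisfies~\eqref{eq_local}, since the edges of $K$ are counted twice. The map $\sigma$ lifts $Z(G/K)$ into $Z(G)$, and the form of the new system is the restriction of $\Omega_T$ to the lifts.

If $K$ is a single edge $e=uv$ with $u\neq v$, then $\sigma$ is unique and the lift is an isomorphism. If $T_u$ and $T_v$ are transitive, then so is $T_K$. Indeed, we may assume that $e$ is untwisted, last at $u$ and first at $v$. Then $T_K$ is given by concatenating the two orders without $e$, as in the usual contraction of a band.

A hub $v$ is \emph{splittable} if its half-edges can be partitioned into sets $P$ and $P'$, each of size at least $2$, such that $T_v(x,y)=0$ for all even $x\subseteq P$ and $y\subseteq P'$.

\begin{lemma}
\label{lemma_split}
If $v$ is splittable, then $T$ is obtained by contracting an edge $e=uu'$ in a system where $u$ has the half-edges $P\cup\{e\}$ and $u'$ has the half-edges $P'\cup\{e\}$. If $T_v$ is transitive, then $T_u$ and $T_{u'}$ can be chosen transitive.
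\end{lemma}

\begin{proof}
Fix $p\in P$ and $p'\in P'$, and let $r=\{p,p'\}$. Let $T_u$ be the restriction of $T_v$ to $P\cup\{p'\}$, with $p'$ renamed to $e$. Let $T_{u'}$ be the restriction of $T_v$ to $P'\cup\{p\}$, with $p$ renamed to $e$, plus the form $T_v(r,r)\,x_ey_e$.

Every even set at $v$ can be written uniquely as $x_1+x_2+\xi r$ with even $x_1\subseteq P$, even $x_2\subseteq P'$ and $\xi\in\Z_2$. When we expand $T_v$ on two such sums, the terms that pair a subset of $P$ with a subset of $P'$ vanish, in either order by~\eqref{eq_local}. The remaining terms give exactly the contraction of $T_u$ and $T_{u'}$. Restrictions and terms $x_ey_e$ preserve transitivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_unified} from Theorem~\ref{theorem_systems}]
Let $T$ be the system from Lemma~\ref{lemma_drawing}. It is transitive at the even vertices. If $G$ is disconnected, join its components by bridges, inserting the new half-edges anywhere in the orders and declaring that they have no crossings. This changes neither the cycle space nor the form.

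A transitive hub is splittable, with $P$ consisting of two consecutive half-edges. So we can split every even hub into a tree of vertices of degree $3$. Apply Theorem~\ref{theorem_systems} and contract the trees again. We get a transitive system that agrees with $T$ at all even vertices and whose form is induced from $S$. Its ribbon surface embeds in $S$ by Lemma~\ref{lemma_ribbon}.
\end{proof}

\subsection{Words and faces}

Give each edge two \emph{sides}, formally called left and right. A \emph{flag} is a half-edge together with a side. A set of flags at $v$ is a pair $(\varphi,\psi)$ of sets of half-edges, one for each side, and its \emph{boundary} is $x=\varphi+\psi$. We call $(\varphi,\psi)$ a \emph{word} at $v$ if $x$ is even and
\[
T_v(x,y)=|\varphi\cap y|\quad\text{for every even } y.
\]
Every even $x$ is the boundary of exactly two words, which are complementary. In particular, the only words with empty boundary are the empty set and the set of all flags.

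At a vertex of degree $d$, the words form a linear code of length $2d$ and dimension $d$. This code is self-dual. Indeed, the scalar product of two words with boundaries $x$ and $x'$ is
\[
|\varphi\cap\varphi'|+|(\varphi+x)\cap(\varphi'+x')|=T_v(x,x')+T_v(x',x)+|x\cap x'|=0.
\]

A \emph{corner} is a word with exactly two flags. These flags lie on different half-edges. For a transitive form, \eqref{eq_transitive} gives a corner for each pair of consecutive half-edges, and these are the actual corners of the ribbon surface. At a vertex of degree $3$ there are thus three disjoint corners, one for each pair of half-edges, and every word is a union of corners.

\begin{lemma}
\label{lemma_corner}
A hub that has a corner is splittable. Every vertex of degree $5$ has a corner.
\end{lemma}

\begin{proof}
For the first statement, let $P$ be the boundary of the corner. For the second, suppose that a self-dual code of length $10$ has no word of size $2$. By taking complements, it has no word of size $8$ either. The words of size divisible by $4$ form a subcode of index $2$, which therefore consists of the empty word and $15$ words of size $4$. The sum of their sizes is $60$. But each coordinate is nonzero in either $0$ or $8$ words of this subcode, and $8$ does not divide $60$.
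\end{proof}

Let $z\in Z(G)$, and choose at every vertex $v$ a word $(\varphi_v,\psi_v)$ with boundary $z_v$. For an edge $e$, let $m(e)$ be the sum of the two values of $\varphi$ on the half-edges of $e$. Then
\begin{equation}
\label{eq_mismatch}
\Omega_T(z,z')=\sum_{e\in z'}m(e)\qquad\text{for all } z'\in Z(G).
\end{equation}
Complementing the word at $v$ adds to $m$ the edge cut around $v$.

A \emph{face word} is a set of sides of edges whose flags form a word at every vertex. Its \emph{boundary} is the set of edges with exactly one side in it. We call $z\in Z(G)$ \emph{trivial} if it lies in the radical of $\Omega_T$.

\begin{lemma}
\label{lemma_faceword}
An element $z\in Z(G)$ is trivial if and only if it is the boundary of a face word. If $z$ is trivial and avoids a connected set $B$ of vertices, then the face word can be chosen to contain no side of an edge incident to $B$.
\end{lemma}

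\begin{proof}
By~\eqref{eq_mismatch}, $z$ is trivial if and only if $m$ is an edge cut. This holds if and only if the words can be chosen so that $m=0$, which means that they form a face word. At each vertex of $B$ this face word is empty or full, and by connectivity the same alternative holds throughout $B$. Take the complement if necessary.
\end{proof}

\section{Proof of Theorem~\ref{theorem_systems}}
\label{section_proof}

Suppose that the theorem is false. Choose a counterexample $(S,G,T)$ that minimizes
\[
\mu(G)=\sum_{v\text{ a hub}}(\deg v-3)
\]
and, subject to this, the number of edges. Write $\Omega=\Omega_T$. The graph $G$ has a hub, since otherwise $T$ itself is a solution. All lemmata in this section hold for every such minimal counterexample.

\subsection{Local reductions}

\begin{lemma}
\label{lemma_basic}
No hub is splittable, and $G$ has minimum degree at least $3$. Consequently, every nonempty word at a hub has at least four flags, and no vertex has degree $5$.
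\end{lemma}

\begin{proof}
Splitting a hub decreases $\mu$ by $1$, and a solution for the split graph contracts to a solution for $G$.

A vertex of degree $1$ can be deleted together with its edge, which lies on no cycle. A solution for the smaller graph extends to $G$.

Let $v$ have degree $2$, and let $e=uv$ be an edge with $u\ne v$. Contracting $e$ only adds a multiple of $x_ey_e$ to $T_u$, which does not affect transitivity. So a solution for $G/e$ gives a solution for $G$.

The last sentence of the lemma follows from Lemma~\ref{lemma_corner}.
\end{proof}

We call the vertices of degree $3$ \emph{trivalent}. Join two flags if they form a corner at a trivalent vertex, or if they are the two ends of one side of an edge. This partitions the flags into paths and cycles. We call the cycles \emph{closed faces} and the paths \emph{arcs}. An arc starts and ends with flags at hubs and passes only through trivalent vertices. In particular, each side of an edge between two hubs is an arc. A face word is a union of arcs and closed faces.

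\begin{lemma}
\label{lemma_noface}
There is no closed face.
\end{lemma}

\begin{proof}
A closed face is a face word for every choice of local forms at the hubs. Its boundary $q$ is nonempty, since otherwise it would be full at every vertex of the connected graph $G$. So $q$ is trivial for every such choice.

Delete an edge $e\in q$, whose endpoints are trivalent, and take a solution for $G-e$. Use its local forms at the hubs of $G$. The resulting form on $Z(G)$ is the pullback of the form on $Z(G-e)$ under the map $z\mapsto z+z_eq$. So it is induced from $S$, and we have a solution for $G$.
\end{proof}

The next lemma corresponds to redrawing an edge alongside an arc.

\begin{lemma}
\label{lemma_arcs}
The two ends of an arc lie at distinct hubs. If these hubs are joined by an edge $e$, then the arc is a side of $e$.
\end{lemma}

\begin{proof}
Let $Q$ be an arc that violates the statement. Let it end on a half-edge $g$ at a hub $a$ and on a half-edge $g'$ at a hub $b$. We change $T_a$ and $T_b$ so that the form remains induced from $S$ and $a$ becomes splittable. The result is another minimal counterexample, contradicting Lemma~\ref{lemma_basic}.

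Let $\varphi$ be the set of edges whose left side lies on $Q$. Let $q$ be the set of edges with exactly one side on $Q$, together with $e$ if $a\ne b$. Then $q\in Z(G)$. At every trivalent vertex $v$ the flags of $Q$ form a word, so $T_v(q_v,z_v)=|\varphi_v\cap z_v|$ for all $z\in Z(G)$. The sum of $|\varphi_v\cap z_v|$ over all vertices is even. Hence
\[
\Omega(q,z)=\sum_{v\in\{a,b\}}t_v(z_v),\qquad\text{where}\quad t_v(y)=T_v(q_v,y)+|\varphi_v\cap y|.
\]
Here $\varphi_a$ and $\varphi_b$ are contained in $\{g,g'\}$.

Suppose first that $a\neq b$, so that $q_a=\{g,e\}$. For $v\in\{a,b\}$, add the symmetric form $x_et_v(y)+y_et_v(x)$ to $T_v$. Add also $\Omega(q,q)\,x_ey_e$ to $T_b$. The new form of the system is $\Omega(z+z_eq,z'+z'_eq)$, which is induced from $S$. The new value of $T_a(q_a,y)$ depends only on $y_g$ and $y_e$. So $a$ is splittable with $P=\{g,e\}$.

Suppose now that $a=b$, and write $t=t_a$. For a linear function $s$ on the even sets at $a$, add to $T_a$ the symmetric form
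\[
s(x)t(y)+t(x)s(y)+\Omega(q,q)\,s(x)s(y).
\]
The new form of the system is $\Omega(z+s(z_a)q,z'+s(z'_a)q)$, which is again induced from $S$. It remains to choose $s$.

If $g\ne g'$, then $q_a=\{g,g'\}$, and we take $s(y)=y_g$. The new value of $T_a(q_a,y)$ depends only on $y_g$ and $y_{g'}$, so $a$ is splittable.

If $g=g'$, then $Q$ contains both flags of $g$. Thus $q_a=\emptyset$, $t(y)=y_g$ and $\Omega(q,q)=0$. Let $P$ consist of $g$ and any other half-edge at $a$, and take $s(y)=T_a(P,y)$. The new value of $T_a(P,y)$ is $s(P)y_g$, so $a$ is splittable.
\end{proof}

Any two half-edges at a trivalent vertex carry a corner. So Lemma~\ref{lemma_arcs} has the following consequence.

\begin{corollary}
\label{cor_simple}
No hub is incident to a loop or to a pair of parallel edges. No triangle contains exactly one trivalent vertex.
\qed
\end{corollary}

\subsection{Peripheral cycles}

A cycle $C$ is \emph{peripheral} if it is an induced subgraph and $G-V(C)$ is nonempty and connected. When a connected set $B$ of vertices is fixed, we call a vertex outside $B$ \emph{active} if it has a neighbor in $B$. A vertex of degree at most $2$ in $G-B$ is always active.

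The first lemma is a variant of a lemma of Tutte~\cite{Tu63}.

\begin{lemma}
\label{lemma_tutte}
If $B$ is a nonempty connected set of vertices and $G-B$ contains a cycle, then $G-B$ contains a peripheral cycle of $G$.
\end{lemma}

\begin{proof}
Enlarge $B$ to a maximal connected set such that $A=G-B$ contains a cycle. Then $A$ is connected, and every active vertex lies on all cycles of $A$. In particular, $A$ has minimum degree at least $2$.

If some vertex has degree $2$ in $A$, then it is active, so $A$ has cycle rank $1$. In this case $A$ is a peripheral cycle. Otherwise every active vertex $v$ is a hub. By Corollary~\ref{cor_simple}, the graph $A-v$ is nonempty and has minimum degree at least $2$. So it contains a cycle, a contradiction.
\end{proof}

\begin{lemma}
\label{lemma_nontrivial}
No peripheral cycle is trivial.
\end{lemma}

\begin{proof}
Let $C$ be peripheral and trivial. By Lemma~\ref{lemma_faceword}, there is a face word that consists of one side of each edge of $C$. It has a corner at every vertex of $C$. Thus $C$ contains no hub, and the face word is a closed face. This contradicts Lemma~\ref{lemma_noface}.
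\end{proof}

Let $W$ be the quotient of $Z(G)$ by the radical of $\Omega$. The form $\Omega$ is nondegenerate on $W$, and $\dim W\le\eg(S)\le 2$. We refer to the image of a cycle in $W$ as its \emph{class}. The following lemma is the key step.

\begin{lemma}
\label{lemma_key}
If $C$ is a peripheral cycle, then $G-V(C)$ has cycle rank at most $1$.
\end{lemma}

\begin{proof}
The cycles of $G-V(C)$ are orthogonal to the nontrivial cycle $C$. So their classes span a subspace of $W$ of dimension at most $1$.

Suppose that $G-V(C)$ has cycle rank at least $2$. Let $B\supseteq V(C)$ be a maximal connected set such that some component of $A=G-B$ has cycle rank at least $2$. Then $A$ is connected. For every active vertex $v$, each component of $A-v$ has cycle rank at most $1$. It follows that $A$ has minimum degree at least $2$, and that its cycle rank is exactly $2$ if it has a vertex of degree $2$. We distinguish two cases.

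\medskip
1) \emph{The cycle rank of $A$ is $2$.} Some nonzero element of $Z(A)$ is trivial. By Lemma~\ref{lemma_faceword}, there is a nonempty face word $F$ that contains only sides of edges of $A$. At a hub of degree $2$ in $A$, the word of $F$ is empty, since otherwise it would be a corner.

By Lemma~\ref{lemma_noface}, $F$ contains an arc. Its ends are distinct hubs $a$ and $b$, which have degree at least $3$ in $A$. Since $\sum_{v\in V(A)}(\deg_Av-2)=2$, the hubs $a$ and $b$ have degree $3$ in $A$ and all other vertices have degree $2$. In particular, every arc of $F$ joins $a$ to $b$.

The word of $F$ at $a$ has at least four flags on three half-edges. So $F$ contains both sides of some edge $e$ at $a$. The other endpoint of $e$ is not trivalent, because the two corners at $e$ would then use all three edges of that vertex, and one of them is not in $A$. Hence $e=ab$. A third flag of $F$ at $a$ starts an arc to $b$ that is not a side of $e$. This contradicts Lemma~\ref{lemma_arcs}.

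\medskip
2) \emph{The minimum degree of $A$ is at least $3$.} Now all active vertices are hubs. Let $u$ be one of them. By Corollary~\ref{cor_simple}, every component of $A-u$ has minimum degree at least $2$, so it is a cycle. Therefore every vertex of $A-u$ is adjacent to $u$ and has degree $3$ in $A$.

If $u$ were the only active vertex, then all vertices of $A-u$ would be trivalent, and an arc entering $A-u$ from $u$ would end at $u$. So there is another active vertex $u'$. The same conclusion holds for $u'$, which has degree $3$ in $A$. Hence $A=K_4$. The remaining two vertices of $A$ lie in triangles with the hubs $u$ and $u'$, so they are hubs by Corollary~\ref{cor_simple}. Denote the vertices of $A$ by $1,2,3,4$; all of them are active.

The four triangles of $A$ are peripheral, so they all have the same nonzero class $p$. The $4$-cycles of $A$ are therefore trivial, and they bound face words that contain only sides of edges of $A$. Let $P$ be the set of the three half-edges of $A$ at a vertex $i$. Any two of them lie on a $4$-cycle of $A$. So $T_i(x,y)=0$ whenever $x\subseteq P$ and $y$ is disjoint from $P$. Since $i$ is not splittable, it has degree $4$. Let $\ell_i$ be the edge joining $i$ to $B$.

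We claim that $\Omega(p,p)=1$. Otherwise $\Omega$ vanishes on $Z(A)$. Apply~\eqref{eq_mismatch} to the triangle $z=123$, with empty words at the vertices outside this triangle. The function $m$ restricted to $E(A)$ is an edge cut of $A$. So after complementing some of the words at $1,2,3$, we may assume that $m=0$ on $E(A)$.

For $i\le 3$, the word at $i$ now has one flag on each edge of the triangle and no flag on the edge $i4$. It is not a corner, so it contains both flags of $\ell_i$. Thus
\[
\Omega(p,z')=z'_{\ell_1}+z'_{\ell_2}+z'_{\ell_3}=z'_{\ell_4}\qquad\text{for all } z'\in Z(G).
\]
By symmetry, also $\Omega(p,z')=z'_{\ell_3}$. But $B$ is connected, so some cycle contains $\ell_1$ and $\ell_4$ and avoids $\ell_3$. This proves the claim.

Hence $S$ is nonorientable, and it is the connected sum of a projective plane and a surface $S^-$ with $\eg(S^-)\le 1$. Contract $A$ as in Subsection~\ref{subsection_contract}. The value of $\Omega$ on the triangle $123$ and a lifted cycle depends only on which edges $\ell_i$ the cycle contains. By adding this triangle to $\sigma(x)$ whenever the value is $1$, we make all lifts orthogonal to $p$. The form of the contracted system then has rank at most $\eg(S)-1$, so it is induced from $S^-$.

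Since $\mu(G/A)<\mu(G)$, the contracted system has a solution, which gives an embedding of $G/A$ on $S^-$. Now take an embedding of $K_5$ on the projective plane and remove a small disc around one vertex. This leaves a M\"obius strip containing $A$, with the edges $\ell_1,\dots,\ell_4$ ending on its boundary. By the symmetry of $K_5$, their cyclic order can be prescribed. Replace a small disc around the contracted vertex by this strip. We obtain an embedding of $G$ on $S$ that agrees with $T$ on the trivalent vertices and the edges between them. It gives a solution, a contradiction.
\end{proof}

Define the \emph{weight} of a vertex as $\w(v)=\deg v-2$, and the weight of a subgraph as the sum of the weights of its vertices. Let $k=|E(G)|-|V(G)|$. The total weight of $G$ is $2k$.

\begin{lemma}
\label{lemma_weight}
\begin{enumerate}
\item[{\rm a)}] Any two vertex-disjoint cycles are peripheral, have weight $k$ each, and together contain all vertices of $G$.
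\item[{\rm b)}] Every cycle has weight at least $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ and $C'$ be disjoint cycles. By Lemma~\ref{lemma_tutte}, some peripheral cycle $C''$ is disjoint from $C'$. By Lemma~\ref{lemma_key}, $C'$ is the only cycle of $G-V(C'')$. So $C'$ is peripheral, again by Lemma~\ref{lemma_tutte}. By symmetry, so is $C$.

The graph $G-V(C)$ is connected and has cycle rank $1$, so it has as many edges as vertices. Exactly $|V(C)|+\w(C)$ edges meet $C$. Hence $\w(C)=k$, and similarly $\w(C')=k$. All weights are positive, so there is no other vertex. This proves a).

For b), we may assume by a) that $G-V(C)$ is a forest. At most $|V(C)|+\w(C)$ edges meet $C$, and there are at most $|V(G)|-|V(C)|$ other edges. So $k\le \w(C)$.
\end{proof}

\subsection{The trivalent vertices}

Let $uv$ be an edge between two distinct trivalent vertices. Contracting it gives a transitive vertex of degree $4$, which can be split into two pairs of consecutive half-edges in one other way. We call the resulting change a \emph{flip}. For every choice of local forms at the hubs, a flip preserves the form of the system. So it produces another minimal counterexample, with the same value of $k$.

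Consider a path or cycle passing through $uv$. Each of $u$ and $v$ has a third half-edge, which leaves the path on one of its two sides in the ribbon surface. If both leave on the same side, the flip shortens the path by one vertex. Otherwise it exchanges the order of the two third half-edges along the path. Among three consecutive trivalent vertices, two have their third half-edges on the same side. This gives the following.

\begin{observation}
\label{obs_flip}
A cycle of trivalent vertices can be shortened by flips to at most two vertices. So can the interior of a path or cycle that leads from a hub to a hub through trivalent vertices. If all its third half-edges leave on the same side, the interior can be shortened to one vertex.
\qed
\end{observation}

\begin{lemma}
\label{lemma_forest}
The trivalent vertices induce a forest, and $G$ is simple.
\end{lemma}

\begin{proof}
Otherwise, after flips, some cycle consists of at most two trivalent vertices. Then $k\le 2$ by Lemma~\ref{lemma_weight}, so the total weight is at most $4$ and $G$ has only one hub. Every arc then has both ends at this hub, contradicting Lemma~\ref{lemma_arcs}. The second statement follows from the first and Corollary~\ref{cor_simple}.
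\end{proof}

We call the components of this forest \emph{trees}, and the edges joining a tree to hubs its \emph{legs}. The ribbon surface of a tree is a disc, so its legs are cyclically ordered. There are at least three of them. The arcs through the tree join the ends of consecutive legs, so consecutive legs end at distinct hubs.

\subsection{The remaining graphs}

We finish the proof by finding a solution for every graph that is still possible.

If some tree has two legs ending at the same hub, we use Observation~\ref{obs_flip} to create a triangle with two trivalent vertices. Together with Corollary~\ref{cor_simple} and Lemma~\ref{lemma_forest}, this lets us assume that one of the following holds:
\begin{enumerate}
\item[(i)] some triangle consists of a hub and two trivalent vertices, or
\item[(ii)] the legs of each tree end at distinct hubs, and every triangle consists of hubs.
\end{enumerate}

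Deleting a vertex from $G$ leaves a graph of minimum degree at least $2$. By Lemmata~\ref{lemma_tutte} and~\ref{lemma_nontrivial}, there is a nontrivial cycle. So $S$ is not the sphere.

\medskip
\noindent\textbf{Graphs without two disjoint cycles.}
We apply Theorem~\ref{theorem_lovasz}. Wheels and $K_{3,3}$ are excluded by Lemma~\ref{lemma_forest}. The graph $K_5$ minus an edge, and $K_{3,t}$ with added edges, are excluded by Corollary~\ref{cor_simple}.

Suppose that $G=K_{3,t}$ with $t\ge 5$, and fix two hubs. They are joined by at least five paths of length $2$, while $|W|\le 4$. So two of these paths form a trivial $4$-cycle. This cycle is peripheral, contradicting Lemma~\ref{lemma_nontrivial}.

Only $K_5$ and $K_{3,4}$ remain. They have solutions by Fact~\ref{fact_small} and Observation~\ref{obs_free}.

\medskip
From now on $G$ has two disjoint cycles $C_1$ and $C_2$. They are nontrivial and orthogonal, so $\dim W=2$ and $S$ is the torus or the Klein bottle. By Lemma~\ref{lemma_weight}, $G$ consists of $C_1$, $C_2$ and $k$ \emph{cross edges} joining them. A vertex $v$ is incident to exactly $\w(v)$ cross edges. By Lemma~\ref{lemma_forest}, each of $C_1$ and $C_2$ contains a hub.

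\medskip
\noindent\textbf{Case (i).}
Let $a$ be the hub of the triangle; we may assume that it lies on $C_1$. By Lemma~\ref{lemma_weight}, $\w(C_1)=k\le\w(a)+2$. So $C_1$ consists of $a$ and two trivalent vertices $s$ and $s'$.

A hub $b$ on $C_2$ has at least two neighbors on $C_1$. It is not adjacent to $a$, by Corollary~\ref{cor_simple}. So it is adjacent to $s$ and $s'$, and all other vertices of $C_2$ are trivalent and adjacent to $a$. They form a tree with two legs at $b$ and $\w(a)\ge 2$ legs at $a$. Consecutive legs end at distinct hubs, so $\w(a)=2$. Thus $G$ consists of the hubs $a,b$ and two trees, each with four legs ending alternately at $a$ and $b$.

Take a cylinder made of two squares, and label its vertices so that the corners of each square are alternately $a$ and $b$. Each boundary circle carries one $a$ and one $b$. The two circles can be identified in two ways respecting the labels, which give the torus and the Klein bottle. Drawing one tree in each square yields a solution.

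\medskip
\noindent\textbf{Case (ii).}
Let $a$ be any hub, say on $C_1$. Let $j=\w(a)$ and $m=k-j$. Then $m$ is the weight of the path $C_1-a$, and it is also the number of cross edges not incident to $a$.

We have $m\ge 4$. Indeed, the path $C_1-a$ contains a hub, since no tree has two legs at $a$. If it has only two vertices, then both are hubs, since they form a triangle with $a$.

The $j$ neighbors of $a$ on $C_2$ divide $C_2$ into $j$ closed segments. Each segment forms a cycle with $a$, of weight at least $k=j+m$. So each segment contains the ends of at least $m-2$ cross edges not incident to $a$. Let $r$ be the number of such cross edges that end at a neighbor of $a$ on $C_2$. These are counted in two segments, and the others in one. Therefore
\begin{equation}
\label{eq_count}
j(m-2)\le m+r,\qquad\text{where } r\le m.
\end{equation}

By Lemma~\ref{lemma_basic}, $j\neq 3$. If $j\ge 4$, then~\eqref{eq_count} forces $j=m=r=4$. In this case every vertex of $C_2$ is adjacent to $a$, so $C_2$ has four vertices. Every neighbor of $a$ lies in a triangle and is therefore a hub. In particular, $C_1-a$ consists of two hubs of degree $4$. So $G$ has seven vertices, all of them hubs, and it has a solution by Fact~\ref{fact_small} and Observation~\ref{obs_free}.

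We may thus assume that all hubs have degree $4$. Then $j=2$ and $r\le 2$, so~\eqref{eq_count} gives $m\le 6$. Hence $k\in\{6,7,8\}$. Let $n_3$ and $n_4$ be the numbers of trivalent vertices and of hubs. We have $n_3+2n_4=2k$.

If $n_3=0$, then $G$ is $4$-regular with $k$ vertices. For $k=8$ it has no triangle, by Lemma~\ref{lemma_weight}, so it is $K_{4,4}$ by Mantel's theorem. For each $k\in\{6,7,8\}$, Fact~\ref{fact_small} and Observation~\ref{obs_free} give a solution. So assume that $n_3\ge 2$, that is, $n_4\le k-1$.

\medskip
a) $k=8$. Equality holds in~\eqref{eq_count} with $r=2$, for every hub $a$ on either cycle. So both cross edges at $a$ lead to hubs, and the interior of each of the two segments has weight $2$. Such an interior consists of one hub or of two adjacent trivalent vertices. Hence every trivalent vertex has a trivalent neighbor on its own cycle, and its cross edge also leads to a trivalent vertex. This contradicts Lemma~\ref{lemma_forest}.

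\medskip
b) $k=7$. Arcs through two different trees cannot join the same pair of hubs. Otherwise Observation~\ref{obs_flip} would produce a $4$-cycle of weight $6$.

Consider a hub $a$ with $s\ge 1$ trivalent neighbors. The $2s$ arcs leaving $a$ through trees end at $2s$ different hubs. By Lemma~\ref{lemma_arcs}, these are different from $a$ and from the $4-s$ hubs adjacent to $a$. So $n_4\ge 5+s$. It follows that $s=1$, $n_4=6$ and $n_3=2$. Moreover, $a$ is adjacent to all other hubs except the two reached through its tree.

If the two trivalent vertices were adjacent, the ends of two opposite legs of their tree would form a triangle with a hub that is not the end of any leg. This triangle would have weight $6<k$. So the two trivalent vertices are adjacent to disjoint triples of hubs, and $G$ is $K_{4,4}$ minus an edge. It has a solution by Fact~\ref{fact_small} and Observation~\ref{obs_free}.

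\medskip
c) $k=6$. A hub with $s\ge 1$ trivalent neighbors is adjacent to $4-s$ hubs, and its arcs through trees reach at least two further hubs. Thus
\begin{equation}
\label{eq_six}
n_4\ge 7-s.
\end{equation}
In particular, $3\le n_4\le 5$.

If $n_4=3$, then each of the six trivalent vertices is a tree by itself and is adjacent to all three hubs. This is impossible, as hubs have degree $4$.

If $n_4=4$, then every hub has a trivalent neighbor, and by~\eqref{eq_six} it has at least three. The four trivalent vertices have only $12$ half-edges, so every hub has exactly three trivalent neighbors and one neighboring hub. Two adjacent hubs then have a common trivalent neighbor, contradicting Corollary~\ref{cor_simple}.

If $n_4=5$, then $n_3=2$, and by~\eqref{eq_six} no hub has exactly one trivalent neighbor. By (ii), the two trivalent vertices therefore lie in different trees. So $G$ has seven vertices, and every edge is incident to a hub. It has a solution by Fact~\ref{fact_small} and Observation~\ref{obs_free}.

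\medskip
Every case has led to a contradiction. This proves Theorem~\ref{theorem_systems}, and with it Theorems~\ref{theorem_unified} and~\ref{theorem_klein}.
\qed

\end{document}
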